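\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Sp}{{\mathcal S}}
\newcommand{\dz}{\partial_z}
\newcommand{\db}{\partial_{\bar z}}
\newcommand{\SU}{\mathrm{SU}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Symmetric constrained Willmore minimizers of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Riemann surface of the Lawson surface $\xi_{k,l}$ belongs to a one-parameter family of $\Z_{k+1}\times\Z_{l+1}$-coverings of the sphere, branched over four points on a circle. For $k\neq l$ and every member of this family we solve the constrained Willmore problem among the conformal immersions into $\Sph^3$ on which the covering group acts by orientation preserving M\"obius transformations. A minimizer exists, its energy is below $4\pi\min(k+1,l+1)$, and every minimizer is M\"obius equivalent to a surface of constant mean curvature. For $\xi_{1,g}$ the minimizers are embedded. This proves, in every genus $g\geq2$, an equivariant form of a conjecture of Heller, Heller and Traizet which was known for large genus.
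\end{abstract}

\maketitle

\section*{Introduction}

Closed embedded minimal surfaces of arbitrary genus in the round $3$-sphere have been known since Lawson \cite{Lawson} constructed the surfaces $\xi_{k,l}$ of genus $kl$. Kusner \cite{Kusner} showed that the area of $\xi_{1,g}$ is less than $8\pi$, and he conjectured that $\xi_{1,g}$ minimizes the Willmore energy
\[\W(f)=\int(1+H^2)\,dA\]
in genus $g$. This is a theorem for $g=1$ \cite{MN}, for large $g$ \cite{HH2}, and for every $g$ among surfaces with certain symmetry groups of order $8(g+1)$ \cite{KLW}.

The \emph{constrained} Willmore problem asks for the minimum of $\W$ among the conformal immersions of a given Riemann surface. Surfaces of constant mean curvature (CMC) are critical points of this problem. The Lawson surfaces are minimizers, by the Li--Yau inequality \cite{LY} and the computation of their first eigenvalue by Choe and Soret \cite{CS}. That argument discards the term $\int H^2dA$, so it cannot be sharp for a CMC surface with $H\neq0$.

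For large $g$, Heller, Heller and Traizet \cite{HHT}, see also \cite{CHHT}, deformed $\xi_{1,g}$ through embedded CMC surfaces $f^g_\varphi$, $0<\varphi<\frac\pi2$. Their conformal types are the curves
\begin{equation}\label{curve}
M_\theta:\qquad y^q=\frac{\zeta^p-e^{i\theta}}{\zeta^p-e^{-i\theta}},\qquad 0<\theta<\pi,
\end{equation}
with $p=g+1$, $q=2$ and $\theta=2\varphi$. They conjectured that such surfaces exist in every genus and minimize $\W$ in their conformal classes, and they proposed an analogous construction for $\xi_{k,l}$. Recently L.~Heller and S.~Heller \cite[Theorem 1.3]{HH2} proved the minimizing property for all sufficiently large $g$, by an asymptotic analysis as $g\to\infty$.

In this paper the genus is arbitrary, and so are $p>q\geq2$. In exchange we assume that the competitors respect the covering group $G=\Z_p\times\Z_q$ of \eqref{curve}. Theorem \ref{main} says that, for every $\theta$, the minimum of $\W$ in this class is attained, is less than $4\pi q$, and is attained only by M\"obius images of CMC surfaces. In particular, every $M_\theta$ carries a closed CMC surface. We do not prove the full conjecture: the symmetry assumption is not removed, and we do not show that the minimizer is unique or continuous in $\theta$.

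The proof first forgets that the surface has to close up. The spinor of an immersion bounds $\W$ from below by the optimal constant in a Sobolev inequality for a Dirac operator, and we show that this constant is attained. An extremal spinor determines a family of flat connections $\nabla^\lambda$, $\lambda\in\C^*$, as in Hitchin \cite{Hitchin}. The connections are unitary for $|\lambda|=1$, and $\nabla^1$ is trivial. To obtain a closed surface one needs a second trivial connection. We show that extremality excludes reducible connections from the punctured open unit disc. Together with unitarity on its boundary and an area estimate, this forces a reflection symmetry, and the reflection provides the second trivial connection.

The variational problem is an equivariant version of Ammann's \cite{Ammann}, who used it to construct branched CMC surfaces in $\mathbb R^3$ with periods. Studying $\nabla^\lambda$ on a four-punctured sphere through its exceptional points in the unit disc is a technique of \cite{He,HH1}. In particular, Proposition \ref{delta} adapts S.~Heller's observation \cite{He} that the gauge classes determine the surface up to dressing at reducible points. Deriving symmetry from an area bound, as in Proposition \ref{sigma}, is familiar from the Liouville equation \cite{GM}.

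\section{Lawson symmetric surfaces revisited}

Fix integers $p>q\geq2$ and $\theta\in(0,\pi)$. The compact Riemann surface $M=M_\theta$ has genus $g=(p-1)(q-1)\geq2$. The group $G$ is generated by
\[a(\zeta,y)=(e^{2\pi i/p}\zeta,y),\qquad b(\zeta,y)=(\zeta,e^{2\pi i/q}y),\]
and the quotient map is $x=\zeta^p$. There are four non-free orbits. The orbits $P_0=\{\zeta=0\}$ and $P_\infty=\{\zeta=\infty\}$ have $q$ points each, with stabilizer of order $n=p$. The orbits $Y_0=\{y=0\}$ and $Y_\infty=\{y=\infty\}$ have $p$ points each, with stabilizer of order $n=q$. They lie over the punctures of
\[\Sigma=\C P^1\setminus\{0,\infty,e^{i\theta},e^{-i\theta}\}.\]
The reflections $\sigma_1(x)=\bar x$ and $\sigma_2(x)=1/\bar x$ of $\Sigma$ lift to $M$ as
\[\sigma_1(\zeta,y)=(\bar\zeta,1/\bar y),\qquad \sigma_2(\zeta,y)=(1/\bar\zeta,e^{2i\theta/q}\bar y).\]
We write $\delta(x)=1/x$ for their product on $\Sigma$.

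The $G$-invariant holomorphic quadratic differentials on $M$ are the multiples of
\[Q_0=\frac{dx^2}{x(x-e^{i\theta})(x-e^{-i\theta})}.\]
On $M$ it vanishes to order $n-2$ at the non-free orbits and nowhere else. Moreover $\sigma_1^*Q_0=\sigma_2^*Q_0=\overline{Q_0}$ and $\delta^*Q_0=Q_0$.

\begin{definition}
A conformal immersion $f\colon M\to\Sph^3$ is \emph{symmetric} if for every $\gamma\in G$ there is an orientation preserving M\"obius transformation $A_\gamma$ with $f\circ\gamma=A_\gamma\circ f$.
\end{definition}

The $A_\gamma$ are unique, so they form a finite group, which is conjugate into $\mathrm{SO}(4)$. Since $\W$ is M\"obius invariant, we always assume $A_\gamma\in\mathrm{SO}(4)$.

\subsection{Spin structures}

The form $y^{1-q}d\zeta$ has divisor $2(q-1)Y_\infty-2P_\infty$. Hence $\Sp=\mathcal O((q-1)Y_\infty-P_\infty)$ is a spin bundle, with a meromorphic section $s$ such that $s^2=y^{1-q}d\zeta$. By a \emph{spinor} we mean a pair $\psi=(\psi_1,\psi_2)^T$ of sections of $\Sp$. Put
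\[(s_1^+,s_2^+)=(s,\ \zeta^{-1}y^{q-1}s),\qquad (s_1^-,s_2^-)=(y^{q-1}s,\ \zeta^{-1}s).\]
In both cases $s_1^\pm s_2^\pm=d\zeta/\zeta$. The divisors of $s_1^+$ and $s_2^+$ are $(q-1)Y_\infty-P_\infty$ and $(q-1)Y_0-P_0$. For $s_1^-$ and $s_2^-$ one exchanges $Y_0$ and $Y_\infty$.

\begin{definition}
A spinor has \emph{type} $\pm$ if $\psi_1/s_1^\pm$ and $\psi_2/s_2^\pm$ are $G$-invariant functions.
\end{definition}

Near a point of a non-free orbit use the coordinate $z=\zeta,1/\zeta,y$ or $1/y$. Use as a frame the one of $s_1^\pm,s_2^\pm$ which has neither a zero nor a pole there. Then one component of a spinor of type $\pm$ is invariant under the stabilizer, while the other transforms like $\bar z$ and so vanishes at the point. In particular
\begin{equation}\label{values}
\psi_2|_{P_0}=0\ \text{ for both types},\qquad \psi_2|_{Y_0}=0\ \text{ for type }+,\qquad \psi_1|_{Y_0}=0\ \text{ for type }-.
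\end{equation}

On $\Sigma$ we use the spin bundle $\mathcal O(-1)$ of $\C P^1$. Spinors on $M$ are then multivalued on $\Sigma$, and their type can be read off from their monodromy.

\begin{lemma}\label{types}
Let $\xi=(\xi_1,\xi_2)^T$ be a pair of multivalued sections of $\mathcal O(-1)$ on $\Sigma$. Suppose that around the $k$-th puncture $\xi_1$ is multiplied by $-e^{\pi i\epsilon_k/n_k}$, where $\epsilon_k=\pm1$, and $\xi_2$ by the inverse. Then $\xi$ or $(\xi_2,-\xi_1)^T$ is a spinor of type $+$ or $-$ away from the non-free orbits.
\end{lemma}

\begin{proof}
The product of the four multipliers is $1$, and $\frac2p+\frac2q<2$. Hence $\sum\epsilon_k/n_k=0$. Since $p\neq q$, the signs at $0$ and $\infty$ are opposite, and so are those at $e^{\pm i\theta}$. Exchanging the components if necessary, we may assume that the sign at $0$ is $+1$. The two remaining possibilities are the multipliers of $s_1^+$ and $s_1^-$. So, for one choice of sign, $\xi_1/s_1^\pm$ and $\xi_2/s_2^\pm$ are single valued on $\Sigma$.
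\end{proof}

\subsection{The spinor of an immersion}

We recall the spinor representation, see for instance \cite{PP}, in the form needed here. Let
\[j\psi=(\bar\psi_2,-\bar\psi_1)^T,\qquad \Phi_\psi=\psi\,(j\psi)^*=\begin{pmatrix}\psi_1\psi_2&-\psi_1^2\\ \psi_2^2&-\psi_1\psi_2\end{pmatrix}.\]
The map $j$ is antilinear, commutes with $\SU(2)$, and satisfies $j^2=-1$. All formulas are written in a local holomorphic coordinate $z$ with frame $\sqrt{dz}$, and integrals are taken with respect to the Lebesgue measure of $z$. Quantities that transform like $|dz|$, such as $|\psi|^2$, are called \emph{densities}.

\begin{lemma}\label{spinor}
Let $f\colon M\to\Sph^3=\SU(2)$ be symmetric. After a right translation of $f$ there is a nowhere vanishing spinor $\psi$ of type $+$ or $-$ with
\[f^{-1}df=\Phi_\psi\,dz-\Phi_\psi^*\,d\bar z.\]
It satisfies
\begin{equation}\label{weierstrass}
\db\psi=B\,j\psi,\qquad B=\tfrac12(1-iH)|\psi|^2,\qquad \W(f)=4\int_M|B|^2 .
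\end{equation}
\end{lemma}

\begin{proof}
Write $\alpha=f^{-1}df=\Phi\,dz-\Phi^*d\bar z$. Since $f$ is a conformal immersion, $\Phi$ is nilpotent and nowhere zero. So locally $\Phi=\Phi_\psi$, with $\psi$ determined up to sign. The induced metric is $|\psi|^4|dz|^2$, and the left translated unit normal is $\pm i[\Phi,\Phi^*]/|\psi|^4$.

The Maurer--Cartan equation gives the hermitian part of $\db\Phi$, and the mean curvature gives the skew-hermitian part. For a suitable choice of the normal they combine to $\db\Phi=\frac12(iH-1)[\Phi,\Phi^*]$. On the other hand, if $\db\psi=A\psi+Bj\psi$, then $\db\Phi=2A\Phi-B|\psi|^{-2}[\Phi,\Phi^*]$. This proves \eqref{weierstrass}.

We have $f\circ\gamma=L_\gamma fR_\gamma^{-1}$ with $L_\gamma,R_\gamma\in\SU(2)$, and hence $\gamma^*\alpha=R_\gamma\alpha R_\gamma^{-1}$. The rotations $\mathrm{Ad}\,R_\gamma$ commute. Since $\alpha$ is injective at the fixed points of $a$, the rotation $\mathrm{Ad}\,R_a$ has order $p\geq3$. So after a right translation all $R_\gamma$ are diagonal.

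Near a fixed point of $\gamma\colon z\mapsto e^{2\pi i/n}z$ we get $e^{\pi i/n}\psi(\gamma z)=R_\gamma\psi(z)$ for a suitable sign of $R_\gamma$. Setting $z=0$ shows that $R_\gamma$ has the eigenvalues $e^{\pm\pi i/n}$. In the coordinate $z^n$ of $\Sigma$ the spinor is $\psi\,z^{(1-n)/2}/\sqrt n$, and its monodromy is $-R_\gamma$. Now apply Lemma \ref{types}. An exchange of the components amounts to another right translation.
\end{proof}

\section{Dirac operators and extremal spinors}

\subsection{A lower bound for the energy}

Consider the real linear operator $D=-j\db$. It is elliptic, and it is symmetric for $\langle\phi,\psi\rangle=\Re\int_M(\phi_1\bar\psi_1+\phi_2\bar\psi_2)$, because
\[\langle D\psi,\xi\rangle=\Re\int_M(\xi_2\,\db\psi_1-\xi_1\,\db\psi_2).\]
Equation \eqref{weierstrass} reads $D\psi=\bar B\psi$. The norms $\|\psi\|_4$ and $\|D\psi\|_{4/3}$, and the norm $\|U\|_2$ of a density $U$, do not depend on a metric.

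The spinors of type $\pm$ are the fixed points of an action of $G$ which preserves pointwise norms. This action commutes with $D$, since $s_1^\pm s_2^\pm$ is invariant.

On each type $D$ is injective. Indeed, suppose that $us_k^\pm$ is holomorphic and $u$ is invariant. A pole of $u$ can only lie on $Y_0$ or $Y_\infty$, and its order is less than $q$ and divisible by $q$. So $u$ has no poles. As it vanishes on $P_0$ or $P_\infty$, it is zero.

Hence $D$ is invertible on each type, and $D^{-1}\colon L^{4/3}\to L^4$ is bounded. Define
\[\kappa=\sup_{\phi\neq0\text{ of type }+}\frac{\langle D^{-1}\phi,\phi\rangle}{\|\phi\|_{4/3}^2}.\]
The map
\begin{equation}\label{mirror}
\psi\mapsto\psi',\qquad \psi'(x)=\overline{\psi(\bar x)},
\end{equation}
written in the coordinate $x$, commutes with $D$. It exchanges the two types, since $\sigma_1$ fixes $0,\infty$ and exchanges $e^{\pm i\theta}$. So type $-$ gives the same constant $\kappa$.

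\begin{definition}
An \emph{extremal} is a smooth spinor $\psi$ of type $+$ or $-$ such that, with $U=|\psi|^2$,
\[D\psi=U\psi,\qquad \kappa\|U\|_2=1.\]
\end{definition}

\begin{lemma}\label{holder}
Let $U$ be a smooth positive $G$-invariant density, and let $\xi\neq0$ be a smooth spinor of type $\pm$.
\begin{enumerate}
\item[(a)] If $|D\xi|=U|\xi|$, then $\kappa\|U\|_2\geq1$. Equality implies $D(U^{-1}D\xi)=U\xi$.
\item[(b)] If $D\xi=U\xi$ and $\kappa\|U\|_2=1$, then $|\xi|^2/U$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $T=U^{1/2}D^{-1}U^{1/2}$ is compact and symmetric on the $L^2$-space of the given type. By H\"older's inequality
\[\langle T\eta,\eta\rangle\leq\kappa\|U^{1/2}\eta\|_{4/3}^2\leq\kappa\|U\|_2\|\eta\|_2^2 .\]
The map $(\eta_1,\eta_2)\mapsto(\eta_1,-\eta_2)$ anticommutes with $T$. Therefore $\|T\|\leq\kappa\|U\|_2$.

For (a) take $\eta=U^{-1/2}D\xi$. Then $T\eta=U^{1/2}\xi$ has the same norm as $\eta$, so $\|T\|\geq1$. In the case of equality $T^2\eta=\eta$, which is the stated equation.

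For (b) take $\eta=U^{1/2}\xi$. Then $T\eta=\eta$, so H\"older's inequality is an equality. This means that $U|\xi|^2$ is proportional to $U^2$.
\end{proof}

\begin{proposition}\label{lower}
Every symmetric immersion satisfies $\W(f)\geq4/\kappa^2$. If equality holds, then $H$ is constant and the spinor of $f$ is a constant multiple of an extremal.
\end{proposition}

\begin{proof}
Write $B=Ue^{i\vartheta}$ with $U>0$, and apply Lemma \ref{holder}(a) to the spinor $\psi$ of $f$. This gives $\W(f)=4\|U\|_2^2\geq4/\kappa^2$. In the case of equality we get $D(e^{-i\vartheta}\psi)=U\psi$. But
\[D(e^{-i\vartheta}\psi)=U\psi-j\big((\db e^{-i\vartheta})\psi\big).\]
So $\vartheta$, and with it $H$, is constant. Then $e^{-i\vartheta/2}\psi$ solves $D\xi=U\xi$, and a positive multiple of it has $|\xi|^2=U$.
\end{proof}

\subsection{Existence of extremals}

We first compare $\kappa$ with the value $(\pi q)^{-1/2}$, which corresponds to $q$ round spheres. Here we use that the four branch points lie on a circle. Put
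\[m(\zeta)=|y|^{(q-1)/2},\qquad w(\zeta)=(1+|\zeta|^2)^{-2},\qquad I=\frac1\pi\int_\C m\,w .\]
Then $m$ depends only on $\zeta^p$, and $m(\bar\zeta)=1/m(\zeta)$. Since $\int_\C w=\pi$ and $m\not\equiv1$, we have
\[I=\frac1\pi\int_\C\frac wm=\frac1{2\pi}\int_\C\Big(m+\frac1m\Big)w>1 .\]

\begin{lemma}\label{strict}
We have $\kappa\geq I^2(\pi q)^{-1/2}>(\pi q)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $h_1=m\zeta w$ and $h_2=w/m$, and let $v_k(\zeta)=\frac1\pi\int_\C h_k(\zeta')/(\zeta-\zeta')$, so that $\partial_{\bar\zeta}v_k=h_k$. The $h_k$ are locally in $L^4$ and are $O(|\zeta|^{-3})$ at infinity. Hence the $v_k$ are continuous and $O(|\zeta|^{-1})$. The functions $v_1$ and $\zeta v_2$ are invariant under $a$. So
\[\psi=(v_1s,\ v_2\,y^{q-1}s)^T\]
is a bounded spinor of type $+$.

In the coordinate $\zeta$ we have $|D\psi|^2=m^{-2}|h_1|^2+m^2|h_2|^2=(1+|\zeta|^2)^{-3}$. Since $\psi$ is bounded, $D\psi$ has no singular part at the non-free orbits. The map $\zeta$ has degree $q$, so $\|D\psi\|_{4/3}^2=(\pi q)^{3/2}$. Writing $m',w'$ for the values at $\zeta'$, Fubini's theorem gives
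\[\langle D\psi,\psi\rangle=\frac{2q}\pi\iint\frac m{m'}\,\Re\frac\zeta{\zeta-\zeta'}\;ww'.\]
Conjugating both variables allows us to replace $m/m'$ by $\frac12(m/m'+m'/m)$. This is symmetric in $\zeta$ and $\zeta'$. Exchanging the variables then allows us to replace $\zeta/(\zeta-\zeta')$ by $\frac12$. Hence $\langle D\psi,\psi\rangle=\pi qI^2$.
\end{proof}

\begin{proposition}\label{exist}
There exists an extremal.
\end{proposition}

\begin{proof}
B\"ar's inequality \cite{Baer} states that on $\C P^1$ every eigenvalue of $D\xi=\mu U\xi$, with $U>0$, satisfies $\mu^2\|U\|_2^2\geq\pi$. Letting $U$ tend to $|\phi|^{2/3}$ gives, for the inverse $D_0^{-1}$ on the sphere,
\begin{equation}\label{baer}
\langle D_0^{-1}\phi,\phi\rangle\leq\pi^{-1/2}\|\phi\|_{4/3}^2 .
\end{equation}

We claim that every weakly null sequence $r_k\in L^{4/3}$ of type $+$ satisfies
\begin{equation}\label{null}
\langle D^{-1}r_k,r_k\rangle\leq(\pi q)^{-1/2}\|r_k\|_{4/3}^2+o(1).
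\end{equation}
Every $G$-orbit has at least $q$ points. So there are smooth functions $\chi_i\geq0$ with $\sum\chi_i^2=1$, each supported in a coordinate disc $V_i$ that has $q$ pairwise disjoint translates.

Extend $D^{-1}$ to a parametrix on all spinors. Its commutators with the $\chi_i$ have order $-2$, and in $V_i$ it differs from $D_0^{-1}$ by a smoothing operator. Both errors are compact from $L^{4/3}$ to $L^4$. By \eqref{baer} the left side of \eqref{null} is therefore at most $\pi^{-1/2}\sum_i\|\chi_ir_k\|_{4/3}^2+o(1)$. By H\"older's inequality and the invariance of $|r_k|$,
\[\|\chi_ir_k\|_{4/3}^2\leq\int\chi_i^2|r_k|^{4/3}\,\Big(\int_{V_i}|r_k|^{4/3}\Big)^{1/2}\leq q^{-1/2}\|r_k\|_{4/3}^{2/3}\int\chi_i^2|r_k|^{4/3}.\]
Summing over $i$ proves \eqref{null}.

By Ekeland's principle there is a maximizing sequence $\phi_k$ for $\kappa$ with $\|\phi_k\|_{4/3}=1$ and
\[D^{-1}\phi_k-\kappa|\phi_k|^{-2/3}\phi_k\to0\quad\text{in }L^4 .\]
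Pass to a subsequence with weak limit $\phi$. Since $D^{-1}$ is compact into $L^2$, we may also assume that $\phi_k\to\phi$ almost everywhere. Let $t=\int|\phi|^{4/3}$. The Brezis--Lieb lemma \cite{BL} gives $\int|\phi_k-\phi|^{4/3}\to1-t$. By \eqref{null},
\[\kappa\leq\kappa\,t^{3/2}+(\pi q)^{-1/2}(1-t)^{3/2}.\]
Lemma \ref{strict} now forces $t=1$. So $\phi_k\to\phi$ strongly, and $D^{-1}\phi=\kappa|\phi|^{-2/3}\phi$.

A positive multiple $\psi$ of $D^{-1}\phi$ solves $D\psi=|\psi|^2\psi$. The quotient defining $\kappa$ then equals $\|\psi\|_4^{-2}$, so $\kappa\|U\|_2=1$. Weak solutions in $L^4$ of this equation are smooth \cite{Ammann,Wang}.
\end{proof}

\subsection{The structure equations}

Let $\psi$ be an extremal and $U=|\psi|^2$. By Lemma \ref{strict},
\begin{equation}\label{mass}
W:=4\int_MU^2=4/\kappa^2<4\pi q .
\end{equation}
Define the \emph{Hopf differential} of $\psi$ by
\[Q=(\psi_2\,\dz\psi_1-\psi_1\,\dz\psi_2)\,dz^2 .\]
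It is $G$-invariant, and it is unchanged if $\psi$ is multiplied by a constant element of $\SU(2)$. From $\db\psi=Uj\psi$ one computes $\db Q=U_z|\psi|^2-U\dz|\psi|^2=0$. Hence $Q=c\,Q_0$ for some $c\in\C$.

\begin{lemma}\label{nozeros}
We have $c\neq0$, and $\psi$ has no zeros.
\end{lemma}

\begin{proof}
By the similarity principle \cite[Theorem 2.2]{FHS}, the zeros of $\psi$ are isolated. Near each of them $\psi=z^k\psi^0+O(|z|^{k+1})$ with $\psi^0\neq0$ and $k\geq1$.

Suppose that $Q=0$. Then $u=\psi_1/\psi_2$ is an antiholomorphic map $M\to\C P^1$. It satisfies $|u_{\bar z}|/(1+|u|^2)=U$, so it is non-constant and $W=4\pi|\deg u|$. Both $a$ and $b$ multiply $u$ by roots of unity different from $1$. Thus $u$ takes the same value, $0$ or $\infty$, at all $p$ points of $Y_0$. So $W\geq4\pi p$, which contradicts \eqref{mass}.

At a zero of $\psi$ of order $k$, the differential $Q$ vanishes to order at least $2k$. So the zero lies on a non-free orbit, and $2k\leq n-2$. But one component of $\psi$ is invariant there and the other transforms like $\bar z$. This forces $k\equiv0$ or $k\equiv-1$ modulo $n$. Hence $k\geq n-1$, a contradiction.
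\end{proof}

Expanding $\dz\psi$ in the frame $\psi,j\psi$ gives
\begin{equation}\label{frame}
\db\psi=Uj\psi,\qquad \dz\psi=(\log U)_z\,\psi+\frac QU\,j\psi .
\end{equation}
The integrability condition of \eqref{frame} is the Gauss equation
\begin{equation}\label{gauss}
(\log U)_{z\bar z}=\frac{|Q|^2}{U^2}-U^2 .
\end{equation}

\begin{lemma}\label{simple}
Two extremals of the same type with the same $U$ have the same Hopf differential.
\end{lemma}

\begin{proof}
The solutions of $D\xi=U\xi$ of a given type form a complex vector space under $t\cdot\xi=(t\xi_1,\bar t\xi_2)^T$. By Lemma \ref{holder}(b) a non-zero solution has no zeros. By \eqref{values}, evaluation of $\xi_1$ at a point of $P_0$ is therefore injective, and the space has dimension one. So the two extremals differ by a diagonal matrix in $\SU(2)$.
\end{proof}

\section{Existence of CMC minimizers}

Throughout this section $\psi$ is an extremal, with $U=|\psi|^2$ and $Q=cQ_0$. We regard $U$ also as a density on $\Sigma$.

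\subsection{The associated family}

For $\lambda\in\C^*$ consider the linear system
\begin{equation}\label{lax}
\begin{aligned}
\dz w_1&=\lambda^{-1}Uw_2, &\qquad \db w_1&=(\log U)_{\bar z}\,w_1+\frac{\bar Q}U\,w_2,\\
\db w_2&=-\lambda Uw_1, & \dz w_2&=(\log U)_z\,w_2-\frac QU\,w_1 .
\end{aligned}
\end{equation}
It is integrable by \eqref{gauss}. Its solutions are the parallel sections of a flat connection $\nabla^\lambda$ on $\bar\Sp\oplus\Sp$. The volume form $(w_1w_2'-w_2w_1')/U$ is parallel. For $|\lambda|=1$, so is the hermitian metric $|w|^2/U$. The residue of $\nabla^\lambda$ at $\lambda=0$ is $-\Theta$, where $\Theta(w_1,w_2)=(Uw_2,0)\,dz$.

The system involves only $U$, $Q$ and a spin structure. So it also defines flat $\mathrm{SL}(2,\C)$-connections on $\Sigma$. At a fixed point of order $n$ the system is regular on $M$, and the stabilizer acts on the local solutions with eigenvalues $e^{\pm\pi i/n}$. As in Lemma \ref{spinor}, the local monodromy on $\Sigma$ has the eigenvalues $-e^{\pm\pi i/n}$ for every $\lambda$.

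\begin{proposition}\label{irreducible}
For $0<|\lambda|<1$ the connection $\nabla^\lambda$ is irreducible on $\Sigma$.
\end{proposition}

\begin{proof}
Otherwise there is a solution $w\neq0$ of \eqref{lax} on $\Sigma$ with scalar monodromy. Its multipliers have the form $-e^{\pm\pi i/n}$. By \eqref{lax}, the pair $\xi=(\bar\lambda\bar w_1,w_2)^T$ satisfies $D\xi=U\xi$. By Lemma \ref{types} it is, up to exchanging the components, a spinor of type $+$ or $-$. It is smooth on $M$ because \eqref{lax} is regular there.

By Lemma \ref{holder}(b) the function $|\xi|^2/U$ is constant. But \eqref{lax} gives
\[\dz\frac{|\xi|^2}U=(|\lambda|^2-1)\frac Q{U^2}\,w_1\bar w_2 .\]
Since $Q\not\equiv0$, we get $w_1w_2\equiv0$. The two equations in the left column of \eqref{lax} then give $w=0$, a contradiction.
\end{proof}

\subsection{The symmetries}

\begin{proposition}\label{delta}
The density $U$ is invariant under $\delta$.
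\end{proposition}

\begin{proof}
Let $\tilde U=\delta^*U$. Let $\tilde\nabla^\lambda$ and $\tilde\Theta$ be defined by $(\tilde U,Q)$, with the hermitian metric and volume form given by $\tilde U$. Since $\delta^*Q=Q$, we have $\tilde\nabla^\lambda\cong\delta^*\nabla^\lambda$ on $\Sigma$.

An $\mathrm{SL}(2,\C)$-character of $\pi_1(\Sigma)$ is determined by its values on the four loops around the punctures and on three further simple closed curves \cite{Goldman}. The involution $\delta$ exchanges punctures of equal order. It preserves the isotopy class of every unoriented non-peripheral simple closed curve. So $\nabla^\lambda$ and $\tilde\nabla^\lambda$ have the same character for all $\lambda$.

Where they are irreducible, there is a parallel isomorphism $h_\lambda$ of determinant $1$ between them. It is unique up to sign and locally holomorphic in $\lambda$. Its pullback to $M$ extends smoothly over the non-free orbits, because both connections do. Fix a point $z_0$ over $\Sigma$ and put
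\[F(\lambda)=|h_\lambda(z_0)|^2,\]
using the Hilbert--Schmidt norm. By Proposition \ref{irreducible}, $F$ is subharmonic on $0<|\lambda|<1$. Moreover $F\geq2$, with equality exactly when $h_\lambda(z_0)$ is unitary.

\emph{$F$ tends to $2$ at the unit circle.} The reducible parameters are discrete in $\C^*$. The intertwiners of the two monodromy representations form the kernel of a matrix which is holomorphic in $\lambda$. So near a point $\lambda_0$ of the circle there is a holomorphic, nowhere zero family $k(\lambda)$ which spans this kernel for $\lambda\neq\lambda_0$. For $|\lambda|=1$ both representations are unitary. By Schur's lemma, $|k|^2=2|\det k|$ on the circle near $\lambda_0$. By continuity this holds at $\lambda_0$ as well, so $\det k(\lambda_0)\neq0$. Hence $F=|k|^2/|\det k|\to2$.

\emph{$F$ is bounded near $0$.} Let $\lambda_i\to0$, and let $k_i$ be the multiple of $h_{\lambda_i}$ with unit $L^2$-norm on $M$. The $(0,1)$-parts of the connections converge as $\lambda\to0$. By elliptic estimates a subsequence of $k_i$ converges smoothly to some $k\neq0$, which is holomorphic for the limiting structures. The $(1,0)$-equation, multiplied by $\lambda_i$, gives $k\Theta=\tilde\Theta k$. The determinant of $k$ is constant.

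Suppose that $\det k=0$. The kernel and the image of $k$ are invariant under $\Theta$ and $\tilde\Theta$, respectively. So both are generically the line $\{w_2=0\}$. By \eqref{lax}, at $\lambda=0$ this line bundle is holomorphic and isomorphic to $\Sp^{-1}$, with quotient $\Sp$. Thus $k$ induces a non-zero holomorphic map $\Sp\to\Sp^{-1}$. This is impossible for $g\geq2$. So $\det k\neq0$, and $F=|k_i(z_0)|^2/|\det k_i|$ stays bounded along the subsequence.

The maximum principle now gives $F\equiv2$. So $h_\lambda(z_0)$ is unitary. Being holomorphic of constant norm, it is locally independent of $\lambda$. This holds for every $z_0$. Hence one unitary isomorphism $h$ intertwines $\nabla^\lambda$ and $\tilde\nabla^\lambda$ for an open set of $\lambda$. Comparing residues gives $\tilde\Theta=h\Theta h^{-1}$. The norm of $\Theta(\dz)$ is $U$, and therefore $\tilde U=U$.
\end{proof}

For the reflections we use the following theorem of Bandle \cite{Bandle}, see also \cite{BdC}. Let a smooth metric have curvature at most $1$ on a simply connected, relatively compact domain with piecewise smooth boundary. If the area of the domain is less than $2\pi$, then its first Dirichlet eigenvalue is greater than $2$.

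\begin{proposition}\label{sigma}
The density $U$ is invariant under $\sigma_1$ and $\sigma_2$.
\end{proposition}

\begin{proof}
Let $U'=\sigma_1^*U$ and $v=\log(U/U')$. By Proposition \ref{delta}, $v$ is odd under both reflections. So it vanishes on the boundary of the half disc $\Omega=\{|x|<1,\ \operatorname{Im}x>0\}$. We lift $\Omega$ to a quadrilateral in $M$. Put
\[e_1=4U^2,\qquad e_2=\frac{4|Q|^2}{U^2},\qquad e_3=4U'^2,\qquad e_4=\frac{4|Q|^2}{U'^2},\qquad e=\sum_ke_k .\]
Both $U$ and $U'$ solve \eqref{gauss}. Subtracting the two equations gives, with $\Delta=4\dz\db$,
\begin{equation}\label{difference}
\Delta v+e\tanh v=0 .
\end{equation}

Away from the zeros of $Q$, equation \eqref{gauss} gives $\Delta\log e_1=-\Delta\log e_2=2(e_2-e_1)$, and similarly for $e_3$ and $e_4$. So $\Delta\log e_k\geq-2e$ for all $k$. By convexity
\[\Delta\log e\geq\frac1e\sum_ke_k\,\Delta\log e_k\geq-2e .\]
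Thus the smooth metric $e\,|dz|^2$ on $M$ has curvature at most $1$.

The Gauss--Bonnet formula for $e_1|dz|^2$ gives $\int_Me_2=W+4\pi(g-1)$. The unit disc $\Omega\cup\sigma_1\Omega$ is a fundamental domain of $\delta$, and $U$ is $\delta$-invariant. Using \eqref{mass} and $g-1=pq-p-q$ we obtain
\[\int_\Omega e=\frac1{2pq}\int_M(e_1+e_2)=\frac{2W+4\pi(g-1)}{2pq}<2\pi\Big(1-\frac1q+\frac1p\Big)<2\pi .\]
So the first Dirichlet eigenvalue of $\Omega$ exceeds $2$. But \eqref{difference} gives $\int_\Omega|\nabla v|^2\leq\int_\Omega ev^2$. Hence $v=0$ on $\Omega$, and by symmetry everywhere.
\end{proof}

\subsection{The global structure}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $p>q\geq2$ and $\theta\in(0,\pi)$. The Willmore energy attains its minimum $\beta$ among the symmetric conformal immersions $M_\theta\to\Sph^3$, and the following hold.
\begin{itemize}
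\item The minimum satisfies $\beta=4/\kappa^2\leq4\pi q\,I^{-4}<4\pi q$.
\item Every minimizer is M\"obius equivalent to an immersion of constant mean curvature in $\Sph^3$.
\item For this CMC immersion, $\sigma_1$ and $\sigma_2$ extend to reflections of $\Sph^3$.
\item If $q=2$, every minimizer is an embedding.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf Step 1: closing an extremal.} Let $\psi$ be an extremal, which exists by Proposition \ref{exist}. Let $\psi'$ be its mirror image \eqref{mirror}. It is an extremal of the other type, with Hopf differential $Q'=\bar c\,Q_0$. By Proposition \ref{sigma} we have $|\psi'|^2=U$. Put $\lambda=c/\bar c$, and choose $\mu$ with $\mu^2=\lambda$. Since $\psi$ and $\psi'$ have the same positive length, there is a unique smooth map
\[f\colon M\to\SU(2),\qquad f\psi=\mu\psi'.\]
It also satisfies $\mu\,j\psi'=\lambda\,fj\psi$. Differentiating with \eqref{frame}, and using $\lambda Q'=Q$, we find
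\[f^{-1}f_z\,\psi=0,\qquad f^{-1}f_{\bar z}\,\psi=(\lambda-1)U\,j\psi .\]
The form $f^{-1}df$ is trace free and skew-hermitian, so these equations determine it:
\begin{equation}\label{sym}
f^{-1}df=(1-\bar\lambda)\Phi_\psi\,dz-(1-\lambda)\Phi_\psi^*\,d\bar z .
\end{equation}

If $\lambda=1$, then $f$ is constant. By \eqref{values}, one of the lines $[\psi]$, $[\psi']$ takes the same value on $P_0$ and $Y_0$, while the other does not. This contradicts $[\psi']=f[\psi]$. So $\lambda\neq1$, and $f$ is a conformal immersion.

The entry $\psi_1\psi_2$ of $\Phi_\psi\,dz$ is $G$-invariant, and $\psi_1^2,\psi_2^2$ transform by mutually inverse characters. So $G$ acts on \eqref{sym} by conjugation with diagonal unitary matrices, and $f$ is symmetric.

The spinor of $f$ is $\sqrt{1-\bar\lambda}\,\psi$. It satisfies \eqref{weierstrass} with $B=U(1-\bar\lambda)/|1-\lambda|$. Hence $\W(f)=4\|U\|_2^2=4/\kappa^2$. By Proposition \ref{lower}, $f$ is a minimizer, and every minimizer has constant mean curvature once $G$ acts by isometries. The bound on $\beta$ is Lemma \ref{strict}. If $q=2$, then $\beta<8\pi$, so minimizers are embedded by \cite{LY}.

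{\bf Step 2: symmetries of an arbitrary minimizer.} Let $f$ be a minimizer on which $G$ acts by isometries. By Proposition \ref{lower} its spinor is $\sqrt t\,\psi$ for an extremal $\psi$ and some $t\in\C^*$. The relation $\Re B=\frac12|t|\,|\psi|^2$ from \eqref{weierstrass} becomes $2\Re t=|t|^2$. So \eqref{sym} holds for some $\lambda\neq1$ with $|\lambda|=1$.

Choose $\mu^2=\lambda$ and put $\xi=\bar\mu f\psi$. By \eqref{frame} and \eqref{sym}, $\xi$ satisfies $D\xi=U\xi$ and $|\xi|^2=U$, and its Hopf differential is $Q/\lambda$. It is a constant multiple of the spinor of the symmetric immersion $f^{-1}$. So after a left translation of $f$ it has type $+$ or $-$, and it is an extremal. By Lemma \ref{simple}, $Q/\lambda$ equals $Q$ or $Q'$. Since $\lambda\neq1$, we get $\lambda=c/\bar c$.

By \eqref{frame}, the normal part of $\dz\Phi_\psi$ is $-Q\,[\Phi_\psi,\Phi_\psi^*]/U^2$. Hence the $(2,0)$-part of the second fundamental form of $f$ is
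\[\pm i(1-\bar\lambda)Q=\pm i(c-\bar c)\,Q_0 ,\]
a real multiple of $Q_0$. The induced metric is $|1-\lambda|^2U^2|dz|^2$. By Proposition \ref{sigma}, $\sigma_1$ and $\sigma_2$ therefore preserve both fundamental forms. By Bonnet's theorem they extend to isometries of $\Sph^3$ which preserve the normal of $f$. Each of them fixes a curve of the surface pointwise and reverses its conormal, so it is a reflection.
\end{proof}

We close by relating the minimizers to the known surfaces.

\begin{remark}
For $\theta=\frac\pi2$ the curve $M_\theta$ is the Riemann surface of $\xi_{p-1,q-1}$. The Lawson surface is symmetric and minimizes $\W$ in its conformal class by \cite{LY,CS}. So $\beta$ is its area, and Theorem \ref{main} gives the explicit bound
\[\operatorname{Area}(\xi_{p-1,q-1})\leq4\pi q\,I^{-4}.\]
For $q=2$ and large $g$, the symmetric surface $f^g_{\theta/2}$ of \cite{HHT} is the unique minimizer among all conformal immersions of $M_\theta$, up to M\"obius transformations \cite{HH2}. So the surfaces of Theorem \ref{main} are the $f^g_\varphi$ in that range. For the remaining genera $g\geq2$ they are embedded CMC surfaces with the same conformal types, and their energy is below $8\pi$. Whether they also minimize among non-symmetric immersions is left open.
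\end{remark}

\end{document}
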